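\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\bar a}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac\theta2}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Heavy tails for the non-cutoff Boltzmann equation]
{Global solutions with heavy velocity tails for the non-cutoff Boltzmann equation with soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-cutoff Boltzmann equation on the torus for all $\gamma\in(-3,0)$ and $s\in(0,1)$. We prove that a global solution exists whenever the initial perturbation of the Maxwellian is small in $L^\infty_{x,v}$ with a polynomial weight of order $q>\max\{3,3+\gamma+2s\}$. This is the whole range in which the norm controls the mass and the collision operator. No regularity and no further moment is assumed, and the kinetic energy may be infinite. The solution approaches, pointwise, a Maxwellian whose temperature is determined up to constants by the initial tail and diverges exactly when the energy is infinite. For finite energy we prove convergence to equilibrium, with the sharp algebraic rate if $q>5$. The case $\gamma=0$ is treated for normalized data. The proof combines barriers, a Liouville theorem, a De Giorgi estimate valid at every velocity scale, and a monotonicity formula for the flow of energy towards small velocities.
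\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the Cauchy problem for the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
for a density $F(t,x,v)\ge0$, with $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The collision operator is
\[
Q(G,F)(v)=\int_{\R^3}\int_{\Sp}B(v-v_*,\sigma)(G'_*F'-G_*F)\,d\sigma dv_* ,
\]
with the following conventions.
\begin{enumerate}
\item Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
\item The angle between $\sigma$ and $v-v_*$ is called $\theta$. In integrals over $\Sp$ the azimuth is integrated first.
\item The {\bf assumptions on the kernel} are:
\begin{itemize}
\item[$\mathbf{(A1)}$] $B=|v-v_*|^\gamma b(\cos\theta)$, and $b=0$ for $\theta>\pi/2$ (the usual symmetrization).
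\item[$\mathbf{(A2)}$] $\mathcal K\theta^{-1-2s}\le\sin\theta\, b(\cos\theta)\le\mathcal K^{-1}\theta^{-1-2s}$ on $(0,\pi/2]$, where $s\in(0,1)$ and $\mathcal K>0$.
\item[$\mathbf{(A3)}$] $-3<\gamma\le0$.
\end{itemize}
\end{enumerate}

\begin{rmk}
No relation between $\gamma$ and $s$ is imposed. Inverse power laws correspond to $\gamma+4s=1$.
\end{rmk}

\subsection{Basic properties and the perturbation equation}\

\noindent$\bullet$ {\bf Weak form and conservation laws.} For a test function $\varphi$ we have
\begin{equation}\label{weak}
\int Q(F,F)\varphi\,dv=\frac12\iint FF_*\,J\varphi\,dv_*dv,\qquad
J\varphi:=|v-v_*|^\gamma\int_{\Sp}b\,(\varphi'+\varphi_*'-\varphi-\varphi_*)\,d\sigma .
\end{equation}
As $J$ annihilates $1,v,|v|^2$, the total mass, momentum and energy are formally conserved. The equilibria are
\[
M_{\varrho,u,a}(v)=\varrho a^{-3}\mu\Big(\frac{v-u}a\Big),\qquad\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2},
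\]
and $a^2$ is the temperature. We call $F_0$ \emph{normalized} if it has the same total mass, momentum and energy as $\mu$.

\noindent$\bullet$ {\bf Perturbation equation.} Data of infinite energy do not select an equilibrium. We therefore write $F=M+g$, where $M=M_{\varrho(t),u(t),a(t)}$ depends on time but not on $x$. Then
\begin{equation}\label{eqg}
\partial_tg+v\cdot\nabla_xg=Q(F,g)+Q(g,M)-\partial_tM .
\end{equation}

\subsection{Brief review of previous results}
Global solutions near $\mu$ without cutoff were first constructed for perturbations with Gaussian decay \cite{GS,AMUXY}; see \cite{DLSS} for data of lower regularity. Polynomial tails were treated for hard spheres in \cite{GMM}. Without cutoff they were treated in Sobolev spaces, in \cite{HTT,AMSY} for hard potentials and in \cite{CHJ,CG} for soft potentials.

For data that are only bounded, Alonso, Morimoto, Sun and Yang \cite{AMSY2} handled hard potentials by a De Giorgi iteration. Silvestre and Snelson \cite{SS} covered $\gamma+2s\in[0,2]$, for rapidly decaying data if $\gamma\le0$. Our starting point is the theorem of Cao \cite{Cao} for $\gamma\le0$ and $\gamma+2s>-1$. It gives global existence and decay for normalized data whose perturbation is small in $L^2\cap L^\infty$ with a large weight $k_0\ge14$, and belongs to $L^2$ with a still larger weight. Henderson, Snelson and Tarfulea \cite{HST} obtained global classical solutions for all $\gamma\in(-3,0)$. They assume smallness in $L^\infty$ with a weight larger than $5$, and a bound with a second, sufficiently large weight on which the smallness depends. To our knowledge these are the weakest decay assumptions in the literature on bounded data. All of them force the energy to be finite.

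For the spatially homogeneous equation with Maxwellian molecules, solutions of infinite energy were studied in \cite{BC,CK}. For homogeneous soft potentials, Carlen, Carvalho and Lu \cite{CCL} showed that the initial energy tail limits the rate of relaxation. Our lower bound on the rate follows their idea.

\subsection{Notations}\

\noindent$\bullet$ We put $\jb v=(1+|v|^2)^{1/2}$, $[v]_a=\max\{|v|,a\}$ and $[v]=[v]_1$.

\noindent$\bullet$ $\|f\|_{L^\infty_k}=\operatorname{ess\,sup}_{x,v}\jb v^k|f|$ and $\|f\|_{L^1_2}=\iint\jb v^2|f|$. A double integral without differentials is taken over $\T^3\times\R^3$.

\noindent$\bullet$ We write $A\lesssim A'$ if $A\le CA'$, and $A\sim A'$ if $A\lesssim A'\lesssim A$.

\noindent$\bullet$ We fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\{|v|\le\frac14\}$ and $\chi=0$ on $\{|v|\ge\frac12\}$. We put $\chi_r=\chi(\cdot/r)$.

\noindent$\bullet$ Three exponents occur throughout:
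\[
q_*=\max\{3,\,3+\gamma+2s\},\qquad p_*=\max\{3,\,5+\gamma\},\qquad\beta=2-\gamma-2s>0 .
\]

\noindent$\bullet$ Let $q>q_*$. A \emph{global weak solution} is a nonnegative, locally bounded, weak-$*$ continuous map $F:[0,\infty)\to L^\infty_q$ with $F(0)=F_0$ which satisfies \eqref{BE} in distributions, with $Q$ defined by \eqref{weak}. That integral converges absolutely by \eqref{conv} and \eqref{Jbound} below.

\subsection{Main results}

\begin{thm}\label{T1}
Assume $\mathbf{(A1)}$--$\mathbf{(A3)}$ with $\gamma<0$, and let $q>q_*$. For every $\eta>0$ there is $\epsilon>0$ such that, if
\begin{equation}\label{small}
F_0\ge0,\qquad\|F_0-\mu\|_{L^\infty_q}\le\epsilon,
\end{equation}
then \eqref{BE} has a global weak solution $F$. Moreover, there are Maxwellians $M(t)=M_{\varrho(t),u(t),a(t)}$, with $\frac12\le\varrho\le2$ and $|u|\le6a$, for which the following holds.
\begin{enumerate}
\item[(i)] Let $d_k(t)=\operatorname{ess\,sup}_{x,v}a^3\jb{(v-u)/a}^k|F-M|$. Then $d_q(t)\le\eta$ for all $t\ge0$. For each $k<q$ there are $C,\alpha>0$ such that $d_k(t)\le C(1+t)^{-\alpha}$.
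\item[(ii)] With constants depending only on $B$ and $q$,
\begin{equation}\label{heat}
a(t)^2\sim\iint F_0\,|v|^2\Big(1+\frac{|v|}{(1+t)^{1/|\gamma|}}\Big)^{-\beta},\qquad t\ge0 .
\end{equation}
\item[(iii)] If $\iint F_0|v|^2<\infty$, then $F(t)$ converges to the Maxwellian with the mass, momentum and energy of $F_0$, in $L^1_2$ and in $L^\infty_k$ for all $k<q$. Otherwise $a(t)\to\infty$ and $\|F(t)\|_{L^\infty}\to0$.
\end{enumerate}
\end{thm}

For normalized data, which is the setting of \cite{Cao}, we also cover $\gamma=0$.

\begin{thm}\label{T2}
Assume $\mathbf{(A1)}$--$\mathbf{(A3)}$ and let $q>q_*$. For every $\eta>0$ there is $\epsilon>0$ such that each normalized $F_0$ satisfying \eqref{small} gives rise to a global weak solution with
\[
\sup_{t\ge0}\|F(t)-\mu\|_{L^\infty_q}\le\eta,\qquad\lim_{t\to\infty}\|F(t)-\mu\|_{L^\infty_k}=0\quad(k<q).
\]
If $q>5$, there are $C,\lambda>0$ such that for $0\le k\le q$
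\begin{equation}\label{rate}
\|F(t)-\mu\|_{L^\infty_k}\le C\|F_0-\mu\|_{L^\infty_q}\times
\begin{cases}(1+t)^{-\frac{q-\max\{k,5\}}{|\gamma|}},&\gamma<0,\\ e^{-\lambda t},&\gamma=0.\end{cases}
\end{equation}
If $q>5$, $\gamma<0$ and $F_0-\mu\ge c|v|^{-q}$ for some $c>0$ and all large $|v|$, then the reverse of \eqref{rate} holds for large $t$, with a positive constant depending on $F_0$.
\end{thm}

\begin{rmk}
The threshold $q_*$ is forced by the example $F_0=\mu+\epsilon\jb v^{-q}$. If $q\le3$ its mass is infinite. If $q\le3+\gamma+2s$, the integral in \eqref{weak} fails to converge absolutely for a Schwartz function $\varphi$, by \eqref{Jlow}. For the same example and $\gamma<0$, \eqref{heat} gives, as $t\to\infty$,
\[
a(t)^2\sim t^{(5-q)/|\gamma|}\quad(q_*<q<5),\qquad a(t)^2\sim\log t\quad(q=5).
\]
Thus for $q\le5$ the normalization cannot be dropped from Theorem \ref{T2}. By Theorem \ref{T1}, the family of all Maxwellians is nevertheless stable.
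\end{rmk}

\noindent$\bullet$ \underline{\it Comment on the solutions.}
As in \cite{AMSY2,SS,Cao}, we make no claim of uniqueness; see \cite{HST,DS} for that question. We also leave open the case $\gamma=0$ with infinite energy, where the self-similar solutions of \cite{BC} suggest a non-Maxwellian asymptotic profile.

\subsection{Strategies and ideas of the proof}
We bound $|g|$ by a time-dependent weight and examine a first contact point. Barriers of this kind come from \cite{GPV,S,IMS}; see also \cite{HST,GHS}. There are three regions.

For $|v|\gg a$, the linearized operator multiplies $|v|^{-p}$, to leading order, by
\[
\varrho|v|^\gamma\int_{\Sp}b\,\big(\cos^{p-3-\gamma}\hf+\sin^{p-3-\gamma}\hf-1\big)d\sigma .
\]
As in Povzner's inequality, this is negative if $p>5+\gamma$. So there is no contact where the weight is steeper than $|v|^{-5-\gamma}$.

For $|v|\lesssim a$ we argue by compactness and a Liouville theorem, in the manner of \cite{Si}. A contact would produce a nonzero ancient solution of the linearized equation. We show that it has Gaussian decay, and then that it vanishes, using \cite{GS}.

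If $q\le5+\gamma$, the weight must become flatter far out, where it is no longer a supersolution. Here we use positivity. A De Giorgi estimate turns a contact at speed $r$ into a lower bound for the energy carried by speeds of order $r$. A monotonicity formula shows that a fixed fraction of this energy reaches the core of the distribution in a time of order $r^{|\gamma|}$. This resembles the loss of mass to dust in fragmentation \cite{Fi}. We choose the weight so that this energy would far exceed the current temperature, which is a contradiction.

The combination of level sets with a transfer of regularity from $v$ to $x$ follows \cite{Bo,GIMV,IS,AMSY2,Cao}. At scale $r$, however, the background is almost a Dirac mass. We need a version that uses no entropy or $L^\infty$ bound on it.

\subsection{Organization of the paper}
Section \ref{s2} collects known facts. Section \ref{s3} contains the estimates for $Q$, Section \ref{s4} the De Giorgi estimate and Section \ref{s5} the Liouville theorem. In Section \ref{s6} we choose $M(t)$ and analyse contact points. The theorems are proved in Section \ref{s7} for $\gamma<0$ and in Section \ref{s8} for $\gamma=0$.

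\section{Preliminaries}\label{s2}
We fix $q>q_*$, $m=q+10$, and exponents $q_0,p$ with
\begin{equation}\label{expo}
q_*<q_0<\min\{q,5\},\qquad\max\{p_*,q_0\}<p<m .
\end{equation}
Constants may depend on these exponents and on $b$. In Sections \ref{s2}--\ref{s4} and \ref{s6}, apart from the two quoted Lemmas \ref{Lloc} and \ref{LGS}, they are uniform for $\gamma$ in any compact subset of $(-3,0]$ on which \eqref{expo} holds. We often use
\begin{equation}\label{conv}
\int a^{-3}\jb{y/a}^{-k}|v-y|^{l}\,dy\lesssim[v]_a^{\,l},\qquad l>-3,\quad k>3+\max\{l,0\}.
\end{equation}

Given $y\ne v$, let $\theta$ be the angle between $\sigma$ and $v-y$, and let $\mathbf e\perp v-y$ be the unit vector giving the azimuth of $\sigma$. Put
\[
v^\sharp=v+|v-y|\tan\hf\,\mathbf e,\qquad v^\flat=v+|v-y|\cot\hf\,\mathbf e .
\]
Then $|v^\sharp-y|=|v-y|/\cos\hf$ and $|v^\flat-y|=|v-y|/\sin\hf$.

\begin{lem}\label{Lrep}
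We have
\begin{equation}\label{R1}
Q(G,h)(v)=\int G(y)|v-y|^\gamma\int_{\Sp}b\,\big[\cos^{-3-\gamma}\hf\;h(v^\sharp)-h(v)\big]d\sigma dy .
\end{equation}
If $h$ vanishes near $v$, we also have
\begin{equation}\label{R2}
Q(G,h)(v)=\int h(y)|v-y|^\gamma\int_{\Sp}b\,\sin^{-3-\gamma}\hf\;G(v^\flat)\,d\sigma dy .
\end{equation}
\end{lem}
\begin{proof}
These are the regular and singular changes of variables, cf.\ \cite{ADVW}. Truncate $b$ and test the gain term against $\varphi(v')$. Fix $v_*=y$ and $\theta$. Then $|v'-y|=|v-y|\cos\hf$, and the joint law of the directions of $v-y$ and $v'-y$ is symmetric. The radial measure $r^{2+\gamma}dr$ produces the factor $\cos^{-3-\gamma}\hf$. For \eqref{R2}, fix $v=y$ and use $|v'-y|=|v_*-y|\sin\hf$.
\end{proof}

We write \eqref{R1} as $Q(G,h)=\mathcal L_Gh+c_b(|\cdot|^\gamma*G)h$. Here $\mathcal L_G$ has the bracket $\cos^{-3-\gamma}\hf\,[h(v^\sharp)-h(v)]$, and $c_b=\int b(\cos^{-3-\gamma}\hf-1)d\sigma\ge0$. It follows from \eqref{R1} that
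\begin{equation}\label{comp}
G\ge0,\quad h\le w,\quad h(v)=w(v)\qquad\Longrightarrow\qquad Q(G,h)(v)\le Q(G,w)(v).
\end{equation}

\begin{lem}\label{LJ}
The azimuthal mean of $\varphi'+\varphi_*'-\varphi-\varphi_*$ is $O(\theta^2|v-v_*|^2\sup|\nabla^2\varphi|)$, where the supremum is over the ball with diameter $[v,v_*]$. Moreover, for every $\kappa>0$,
\begin{gather}
|J\varphi|\lesssim\big(\|\varphi\|_\infty+\kappa^2\|\nabla^2\varphi\|_\infty\big)\kappa^{-2s}|v-v_*|^{\gamma+2s},\label{Jbound}\\
\Big|\int Q(G,h)\varphi\,dv\Big|\lesssim\|\varphi\|_{C^2}\iint|G_*||h|\,|v-v_*|^\gamma\jb{v-v_*}^{2s}dv_*dv .\label{J1}
\end{gather}
\end{lem}
\begin{proof}
The vector $v'-v=v_*-v_*'$ has length $|v-v_*|\sin\hf$ and azimuthal mean $-\sin^2\hf\,(v-v_*)$. Use Taylor's formula and $\int b\min\{1,\theta^2z^2\}d\sigma\lesssim z^{2s}$.
\end{proof}

We use two results from the literature.

\begin{lem}\label{Lloc}
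(\cite[Theorem 1.1 and the comments after it]{HST}, in the periodic setting) Let $\gamma<0$. Let $F_0\ge0$ be continuous, not identically zero, and in $L^\infty_k$ for every $k$. There is $T>0$, depending only on $B$, $m$ and a bound for $\|F_0\|_{L^\infty_m}$, such that \eqref{BE} has a continuous solution $F\ge0$ in $L^\infty([0,T];L^\infty_m)$. On compact subintervals of $(0,T]$ it is smooth, and all its derivatives decay rapidly in $v$.
\end{lem}

Iterating Lemma \ref{Lloc} gives what we call a \emph{regular solution}. It is continuous, and it is smooth on each interval $(t_j,t_{j+1}]$ of a locally finite partition. It conserves mass, momentum and energy, and it exists as long as its $L^\infty_m$ norm stays bounded. Time derivatives at contact points are taken from the left.

\begin{lem}\label{LGS}
(\cite[Theorems 1.1 and 1.2]{GS}) Let $\gamma>-3$ and $f_0\in C_c^\infty(\T^3\times\R^3)$, with $\iint(1,v,|v|^2)\sqrt\mu f_0=0$. For small $\nu>0$, equation \eqref{BE} has a global solution $\mu+\sqrt\mu f$ with $f(0)=\nu f_0$ and $\|f(t)\|_{H^8_{x,v}}\le C\nu(1+t)^{-1}$, where $C$ is independent of $\nu$.
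\end{lem}

Finally we record the scaling. Let $\cT=\partial_t+\iota\,v\cdot\nabla_x$ with a parameter $\iota\in[\frac12,1]$. Suppose that $\cT F=Q(F,F)$ and $r\ge1$, and let $N=\lceil\iota r^{1-\gamma}\rceil$. Then
\begin{equation}\label{scale}
r^3F(t_0+r^{|\gamma|}t,\,Nx,\,rv)
\end{equation}
solves the same equation on $\T^3$, with $\iota$ replaced by $\iota r^{1-\gamma}/N\in[\frac12,1]$. The map $x\mapsto Nx$ preserves the measure of $\T^3$.

\section{Estimates for the collision operator}\label{s3}

\begin{lem}\label{Lbasic}
(i) For every $r>0$,
\[
|Q(G,h)(v)|\lesssim\big(\|h\|_\infty+r^2\|\nabla^2h\|_\infty\big)\int|G(y)||v-y|^\gamma\Big(1+\frac{|v-y|}r\Big)^{2s}dy .
\]
(ii) Let $h$ be supported in $\{|y|\le|v|/2\}$, and let $|G(y)|\le A(|y|/|v|)^{-q_0}$ for $|y|\ge|v|/8$. Then $|Q(G,h)(v)|\lesssim A|v|^\gamma\|h\|_{L^1}$.
\end{lem}
\begin{proof}
Part (i) follows from \eqref{R1} and Taylor's formula, since $\mathbf e$ has mean zero. In (ii) we have $|y|\le|v|/2\le|v-y|$ on the support of $h$. Hence
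\[
|v^\flat|\ge|v-y|\big(1/\sin\hf-1\big)\ge|v|/(7\sin\hf).
\]
Use \eqref{R2}, and note that $\int b\sin^{q_0-3-\gamma}\hf\,d\sigma<\infty$ because $q_0>3+\gamma+2s$.
\end{proof}

Let $\cW_k$ be the set of positive functions $\omega\in C^2(0,\infty)$ with
\[
k\le-r\omega'(r)/\omega(r)\le m,\qquad r^2|\omega''(r)|\le2m^2\omega(r).
\]
This set is stable under sums, positive multiples and dilations. Let $\cM$ be the set of Maxwellians with $\frac12\le\varrho\le2$, $|u|\le3$ and $\frac12\le a\le1$.

\begin{lem}\label{Ltail}
Let $r=|v|\ge8$, $M\in\cM$ and $\omega,\tilde\omega\in\cW_{q_0}$. Put $w=\omega([\cdot])$, and let $|h|\le w$ and $|G|\le\tilde\omega([\cdot])$. Then
\begin{gather}
|Q(G,w)(v)|\lesssim r^\gamma\big(\tilde\omega(1)\omega(r)+\omega(1)\tilde\omega(r)\big),\label{t1}\\
|Q(M,w)(v)|+|Q(h,M)(v)|\lesssim r^\gamma\omega(r).\label{t2}
\end{gather}
There are $c,K>0$ such that, if $\omega\in\cW_p$ and $r\ge K$, then
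\begin{equation}\label{t3}
Q(M,w)(v)+|Q(h,M)(v)|\le-c\,r^\gamma\omega(r).
\end{equation}
\end{lem}
\begin{proof}
Split the second argument of $Q$ by means of $1-\chi_r$ and $\chi_r$. Apply Lemma \ref{Lbasic}(i) and \eqref{conv} to the first piece, and Lemma \ref{Lbasic}(ii) to the second. This gives \eqref{t1} and \eqref{t2}. It also shows that $Q(M,w\chi_r)(v)$ and $Q(h,M(1-\chi_r))(v)$ are $O(\omega(1)e^{-cr^2})$. Since $\omega(1)\le r^m\omega(r)$, these two terms are $o(r^\gamma\omega(r))$ as $r\to\infty$.

Express $Q(M,w(1-\chi_r))$ by \eqref{R1} and $Q(h,M\chi_r)$ by \eqref{R2}. In both integrals the variable $y$ carries the factor $M(y)$. By Lemma \ref{Lbasic}, the region $|y|\ge\sqrt r$ contributes $o(r^\gamma\omega(r))$. For $|y|\le\sqrt r$ we have $|v-y|=(1+o(1))r$ and, uniformly in $\theta$,
\[
w(v^\sharp)\le(1+o(1))\cos^p\hf\;\omega(r),\qquad|h(v^\flat)|\le(1+o(1))\sin^p\hf\;\omega(r).
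\]
In \eqref{R1} the angles $\theta\le\theta_0$ contribute $O(\theta_0^{2-2s}r^\gamma\omega(r))$. Let $r\to\infty$ and then $\theta_0\to0$. We find that the left side of \eqref{t3} is at most
\[
r^\gamma\omega(r)\Big(\varrho\int_{\Sp}b\,\big(\cos^{p-3-\gamma}\hf+\sin^{p-3-\gamma}\hf-1\big)d\sigma+o(1)\Big),
\]
uniformly in $\omega$, $h$ and $M$. The integral is negative because $p-3-\gamma>2$.
\end{proof}

\begin{lem}\label{Lgauss}
Let $M\in\cM$, $\Gamma=M^{3/4}$ and $|h|\le\Gamma$. Then $Q(M,\Gamma)+|Q(h,M)|\le-|v|^\gamma\Gamma$ for large $|v|$.
\end{lem}
\begin{proof}
Put $D=\frac14M_*'+\frac34M_*-(M_*')^{1/4}M_*^{3/4}\ge0$. Since $M'M_*'=MM_*$,
\[
Q(M,\Gamma)/\Gamma=\tfrac14Q(M,1)-\iint BD\,d\sigma dv_* .
\]
The first term is $O(|v|^\gamma)$. We have $D\gtrsim1$ when $|v_*-u|\le1$ and $|v_*'-v_*|=|v-v_*|\sin\hf\ge3$. So the double integral is $\gtrsim|v|^{\gamma+2s}$.

In $Q(h,M)$, split $M$ by means of $\chi(\cdot-v)$. The part near $v$ gives $o(|v|^\gamma\Gamma)$ by Lemma \ref{Lbasic}(i). The other part is at most
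\[
\iint B\,\Gamma_*'M'\,1_{|v'-v|\ge1/4}\,d\sigma dv_*=\Gamma\iint B\,\Gamma_*(M')^{1/4}\,1_{|v'-v|\ge1/4}\,d\sigma dv_* .
\]
As $|v-v_*|\le\sqrt2|v'-v_*|$, we have $\Gamma_*(M')^{1/4}\lesssim e^{-c|v|^2-c|v_*|^2}$. The remaining angular integral is $O(|v-v_*|^{2s})$. So this part is $o(|v|^\gamma\Gamma)$ as well.
\end{proof}

The following propagation of decay is of the type proved in \cite{HST}.

\begin{cor}\label{Cprop}
If a regular solution satisfies $\|F\|_{L^\infty_{q_0}}\le N$ on $[0,t]$, then $\|F(t)\|_{L^\infty_m}\le e^{CNt}\|F_0\|_{L^\infty_m}$.
\end{cor}
\begin{proof}
Let $Z=e^{CNt}(\|F_0\|_{L^\infty_m}\jb v^{-m}+\nu\jb v^{-q_0})$ with $\nu>0$. Then $F<Z$ initially and for large $|v|$. At a first contact point we have $CNZ\le Q(F,F)$. By \eqref{comp}, the right side is at most $Q(F,Z)$ if $r=|v|\le8$, and at most $Q(F,Z(1-\chi_r))+Q(F,F\chi_r)$ if $r>8$. Both bounds are $O(NZ)$ by Lemma \ref{Lbasic}. So there is no contact if $C$ is large. Let $\nu\to0$.
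\end{proof}

The next lemma measures the flux of energy through the speed $\kappa$. Put
\[
\phi_\kappa(v)=|v|^2e^{-|v|^4/\kappa^4},\qquad\Omega_\kappa(v)=\kappa^2|v|^\gamma\min\big\{(|v|/\kappa)^6,(|v|/\kappa)^{2s}\big\}.
\]

\begin{lem}\label{Lflux}
Let $0\le F(v)\le\Lambda a^{-3}\jb{v/a}^{-q_0}$ and $\int F\,dv\ge1/\Lambda$. There are $c,C>0$, depending on $\Lambda$, such that for all $\kappa>0$
\[
\Big|\int Q(F,F)\phi_\kappa\,dv\Big|\le C\int F\Omega_\kappa\,dv,\qquad
\int Q(F,F)\phi_\kappa\,dv\ge c\int F\Omega_\kappa\,dv-Ca^{6+\gamma}\kappa^{-4}.
\]
\end{lem}
\begin{proof}
By scaling we may take $\kappa=1$. Write $J\phi_1=|v-v_*|^\gamma I(v,v_*)$ and $Z(v)=\min\{|v|^6,|v|^{2s}\}$. By symmetry,
\begin{equation}\label{sym}
\int Q(F,F)\phi_1\,dv=\int F(v)\int_{|v_*|\le|v|}F_*|v-v_*|^\gamma I(v,v_*)\,dv_*dv .
\end{equation}
For $|v_*|\le|v|$ we have $|I|\lesssim Z(v)$. This follows from Lemma \ref{LJ}, applied to $\phi_1-|\cdot|^2$ if $|v|\le1$ and to $\phi_1$ otherwise. With \eqref{conv} we obtain the first estimate.

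Let $d=\min\{|v|,1\}$. We claim that there is $\nu\in(0,\frac12)$ such that
\begin{equation}\label{Jlow}
I(v,v_*)\gtrsim Z(v)\qquad\text{if }|v_*|\le\nu d .
\end{equation}
For $v_*=0$ the integrand of $I$ is $b$ times
\[
|v|^2\Big[\cos^2\hf\,\big(e^{-|v|^4\cos^4\frac\theta2}-e^{-|v|^4}\big)+\sin^2\hf\,\big(e^{-|v|^4\sin^4\frac\theta2}-e^{-|v|^4}\big)\Big]\ge0 .
\]
Keep only the angles $\theta\ge\pi/4$ if $|v|\le1$, and those with $\frac14\le|v|\sin\hf\le\frac12$ if $|v|\ge1$. This gives $I(v,0)\gtrsim Z$.

Now let $|v_*|\le\nu d$ and $\theta_0=\sqrt\nu\,d/|v|$. By Lemma \ref{LJ}, the angles $\theta\le\theta_0$ contribute $O(\theta_0^{2-2s}|v|^2d^4)=O(\nu^{1-s}Z)$ to both $I(v,v_*)$ and $I(v,0)$. For the other angles, parametrize $\sigma$ in two frames, with axes $v-v_*$ and $v$, that differ by $O(|v_*|/|v|)$. The outgoing velocities then differ by $O(\nu d)$. So the values of $\phi_1'+\phi_{1*}'-\phi_1-\phi_{1*}$ differ by $O(\nu d^6)$; for $|v|\le1$ we again subtract $|\cdot|^2$. Integration gives $O(\nu d^6\theta_0^{-2s})=O(\nu^{1-s}Z)$. This proves \eqref{Jlow}.

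Let $K$ be large. If $Ka\ge1$, then $\int F\Omega_1\lesssim a^{\gamma+2s}\le C_Ka^{6+\gamma}$, and the second estimate follows from the first. Let $Ka<1$. If $|v|\ge Ka$, then $d\ge Ka$, so $F$ has mass at least $1/(2\Lambda)$ in $\{|v_*|\le\nu d\}$. Also, by \eqref{conv} with $k=(q_0+3)/2$,
\[
\int_{|v_*|\ge\nu d}F_*|v-v_*|^\gamma dv_*\lesssim(\nu K)^{-(q_0-3)/2}|v|^\gamma .
\]
For large $K$ the inner integral in \eqref{sym} is therefore $\gtrsim\Omega_1(v)$. Finally, $\int_{|v|\le Ka}F\Omega_1\le C_Ka^{6+\gamma}$.
\end{proof}

\section{Estimate for the level set function}\label{s4}
We first show that collisions with a single point mass already control $s/2$ derivatives.

\begin{lem}\label{Lcoer}
Let $v_*$ be fixed and let $h$ be supported in $\{\Lambda^{-1}\le|v-v_*|\le\Lambda\}$. Then
\[
\|h\|_{H^{s/2}}^2\le C_\Lambda\Big(\|h\|_{L^2}^2+\int_{\R^3}\int_{\Sp}B\,(h'-h)^2d\sigma dv\Big).
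\]
\end{lem}
\begin{proof}
Take $v_*=0$ and use the coordinates $(\log|v|,v/|v|)\in\R\times\Sp$. Where the integrand is nonzero, $|v|^\gamma dv$ is comparable to the product measure. A collision adds $\log\cos\hf$ to the first coordinate. It moves the second by the angle $\theta/2$ in a uniformly distributed direction. Expand $h$ in a Fourier integral, with frequency $\xi$, and in spherical harmonics, of degree $\ell$. By the Funk--Hecke formula, the quadratic form for the product measure has the symbol
\[
2\int_{\Sp}b\,(1-XY)\,d\sigma,\qquad X=\cos\big(\xi\log\cos\hf\big),\quad Y=P_\ell\big(\cos\hf\big),
\]
where $P_\ell$ is the Legendre polynomial. The integrand is nonnegative.

Let $N=(\ell^2+|\xi|)^{1/2}\ge1$ and $c/N\le\theta\le2c/N$, with $c$ small. Recall that $P_\ell'(1)=\ell(\ell+1)/2$ and $|P_\ell''|\lesssim\ell^4$ on $[-1,1]$. Hence $X,Y\in[\frac12,1]$, $1-X\gtrsim\xi^2\theta^4$ and $1-Y\gtrsim\ell^2\theta^2$. So $1-XY\gtrsim1$ for these angles, and the symbol is $\gtrsim N^{2s}\ge(\ell+|\xi|)^s$. On compact sets the Sobolev norms in the two coordinate systems are equivalent.
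\end{proof}

\begin{thm}\label{TDG}
Let $\Lambda\ge1$ and $-\Lambda\le t_1<0$, and let $\mathcal B\subset\{|v|\le\Lambda\}$ be a ball. Let $0\le G\in L^\infty([t_1,0];L^\infty_m)$ satisfy, for all $(t,x)$,
\begin{equation}\label{Ghyp}
\sup_{v\in\mathcal B}\int G(y)\big(|v-y|^\gamma+|v-y|^{\gamma+2s}\big)dy\le\Lambda,\qquad\int_{\Lambda^{-1}\le\operatorname{dist}(y,\mathcal B)\le\Lambda}G\,dy\ge\frac1\Lambda .
\end{equation}
Let $f$ be bounded and continuous on $[t_1,0]\times\T^3\times\R^3$, and smooth except at finitely many times. Assume that $f\le\Lambda$, that $f\le0$ when $t=t_1$ or $v\notin\mathcal B$, and that
\[
\cT f\le Q(G,f)+\Lambda\quad\text{on }\{f>0\}.
\]
Then $\sup f\le C_\Lambda|\{f>0\}|^{\alpha}$ for some $\alpha=\alpha(s)>0$. For fixed $\Lambda$, the positive parts of all such functions, extended by zero, form a precompact subset of $L^1_{t,x,v}$.
\end{thm}
\begin{proof}
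Constants may depend on $\Lambda$. For $k\ge0$ put $f_k=(f-k)_+$, $V=f_k^2$ and $I=\|f_k\|_{L^1_{t,x,v}}$.

\emph{Step 1: energy estimate.} The function $\Phi(z)=(z-k)_+^2$ satisfies
\[
\Phi(\tilde z)-\Phi(z)-\Phi'(z)(\tilde z-z)\ge\big((\tilde z-k)_+-(z-k)_+\big)^2 .
\]
Hence $2f_k\mathcal L_Gf\le\mathcal L_GV-D$, where $D$ is the integral defining $\mathcal L_Gf_k$ with the increment squared. Since $0\le|\cdot|^\gamma*G\le\Lambda$ on $\mathcal B$, we obtain
\[
H:=Q(G,V)+Cf_k-\cT V\ge D\ge0 .
\]
We have $\int Q(G,V)dv=0$. Integration therefore gives $\sup_t\|V(t)\|_{L^1}+\|H\|_{L^1}\lesssim I$.

Undoing the change of variables of Lemma \ref{Lrep}, we find $\int D\,dv=\iiint BG_*(f_k'-f_k)^2d\sigma dv_*dv$. By Lemma \ref{Lcoer} and \eqref{Ghyp}, $\|f_k\|_{L^2_{t,x}H^{s/2}_v}^2\lesssim I$. The Cauchy--Schwarz inequality and \eqref{J1} now give
\begin{equation}\label{Vest}
\|V(\cdot,\cdot,\cdot+z)-V\|_{L^1}\lesssim|z|^{s/2}I,\qquad|\jb{\cT V,\varphi}|\lesssim I\,\|\varphi\|_{L^\infty_{t,x}C^2_v}.
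\end{equation}

\emph{Step 2: regularity in $x$.} Let $\Delta_j$ be the Littlewood--Paley projection in $x$ onto frequencies between $2^{j-1}$ and $2^{j+1}$. Put
\[
N=2^{j/4},\qquad\tau=8N2^{-j},\qquad P=\chi(D_v/N),\qquad S_\tau h(x,v)=h(x-\iota\tau v,v).
\]
On the range of $\Delta_j$, the operator $S_\tau$ shifts $v$-frequencies by more than $N$. Hence $PS_\tau P\Delta_j=0$. Extend $V$ by zero to $t<t_1$. Duhamel's formula gives
\[
\Delta_jV(t)=(1-P)\Delta_jV(t)+PS_\tau(1-P)\Delta_jV(t-\tau)+\int_0^\tau P\Delta_jS_{\tau'}(\cT V)(t-\tau')\,d\tau' .
\]
By \eqref{Vest}, the first two terms are $O(N^{-s/2}I)$ in $L^1$. If $|\varphi|\le1$ and $0\le\tau'\le\tau$, then $S_{-\tau'}\Delta_jP\varphi$ has $C^2_v$ norm $\lesssim(N+\tau2^j)^2\lesssim N^2$. By duality, the last term is $O(\tau N^2I)$ in $L^1$. Hence $\|\Delta_jV\|_{L^1}\lesssim2^{-js/8}I$, and so
\begin{equation}\label{Vreg}
\|V\|_{L^1_tW^{s/10,1}_{x,v}}\lesssim I .
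\end{equation}

\emph{Step 3: iteration.} Apply Sobolev's inequality in dimension six, and interpolate with the bound in $L^\infty_tL^1_{x,v}$. This gives $\|V\|_{L^\nu_{t,x,v}}\lesssim I$ with $\nu=1+s/60$. Let $A_k=|\{f>k\}|$. By H\"older's inequality, $\|f_k\|_{L^{2\nu}}\lesssim A_k^{1-1/(2\nu)}$. Therefore
\[
A_{k'}\lesssim(k'-k)^{-2\nu}A_k^{2\nu-1},\qquad k'>k\ge0 .
\]
Since $2\nu-1>1$, the usual iteration along the levels $k(1-2^{-n})$ shows that $A_k=0$ for $k=CA_0^{1-1/\nu}$.

For compactness take $k=0$. By \eqref{Vest}, $\partial_tV$ is bounded in $L^1_t$ with values in a negative Sobolev space. Together with \eqref{Vreg}, the Aubin--Lions--Simon lemma gives compactness of $V$ in $L^1$, hence of $f_+=\sqrt V$.
\end{proof}

\section{Ancient solutions of the linearized equation}\label{s5}

\begin{lem}\label{LLiou}
Let $M\in\cM$ and $\mathcal N=\operatorname{span}\{M,v_iM,|v|^2M\}$. Suppose that $|h|\lesssim M^{3/4}$ on $(-\infty,0)\times\T^3\times\R^3$, and that in the sense of distributions
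\[
\cT h=Q(M,h)+Q(h,M)+S,\qquad S\in L^\infty((-\infty,0);\mathcal N).
\]
Then, for almost every $t$, $h(t)$ is independent of $x$ and belongs to $\mathcal N$.
\end{lem}
\begin{proof}
After a Galilean transformation and dilations of $t$ and $v$, we may assume that $M=\mu$ and $\iota=1$. This multiplies $B$ by a constant. We take the weakly continuous representative of $h$.

Fix $t_1<0$ and $\varphi_1\in C_c^\infty$ with $\iint(1,v,|v|^2)\mu\varphi_1=0$. Apply Lemma \ref{LGS} to $f_0=\sqrt\mu\,\varphi_1(x,-v)$, divide by $\nu$ and let $\nu\to0$. We obtain a solution $f$ of the linearized equation with $f(0)=f_0$ and $\|f(t)\|_{H^8}\lesssim(1+t)^{-1}$. The function $\varphi(t,x,v)=(\mu^{-1/2}f)(t_1-t,x,-v)$ solves the adjoint problem
\[
\cT\varphi+\int\mu_*J\varphi\,dv_*=0,\qquad\varphi(t_1)=\varphi_1,\qquad\iint(1,v,|v|^2)\mu\,\varphi(t)=0 .
\]
Its $(x,v)$-derivatives of order at most two are $O\big((1+t_1-t)^{-1}\jb v^2e^{|v|^2/4}\big)$. By Lemma \ref{LJ},
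\[
|J\varphi|\lesssim|v-v_*|^{\gamma+2}\jb v^2\jb{v_*}^2e^{(|v|^2+|v_*|^2)/4},
\]
which is integrable against $\mu^{3/4}\mu_*$. After truncation and mollification, $\varphi$ is therefore an admissible test function. It annihilates $S$. Thus $\iint h(t_1)\varphi_1=\iint h(t)\varphi(t)\to0$ as $t\to-\infty$. This holds for every such $\varphi_1$, so $h(t_1)\in\mathcal N$.
\end{proof}

\section{Nonlinear estimates}\label{s6}
Let $F$ be a regular solution and let $\psi=(1,v,|v|^2)\chi(v)$. We determine $M=M_{\varrho,u,a}$ and $g=F-M$ by the five conditions
\begin{equation}\label{orth}
\iint g(t)\,\psi\Big(\frac{v-u(t)}{a(t)}\Big)=0 .
\end{equation}
Put $\ba(t)=\max\{1,\sup_{[0,t]}a\}$. In this section $\delta$ is small. We assume that $|\iint F_0-1|$, $|u(0)|$ and $|a(0)-1|$ are at most $\delta$. We also assume that the parameters are continuous on $[0,t_0]$ and satisfy \eqref{orth} and
\begin{equation}\label{boot}
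\tfrac12\le\varrho\le2,\qquad a\ge\ba/2,\qquad|u|\le3\ba,\qquad\ba^3|g|\le\delta\,[v/\ba]^{-q_0}.
\end{equation}
In particular $F\lesssim\ba^{-3}\jb{v/\ba}^{-q_0}$ and $\int F\,dv\ge\frac14$ at every $(t,x)$. We write $\ba_0=\ba(t_0)$.

\begin{lem}\label{Lmod}
The parameters are $C^1$, and they extend beyond $t_0$ if $F$ does. If $\ba^3|g|\le\delta'[v/\ba]^{-q_0}$ at some time, then at that time
\[
|\varrho'|+(|u'|+|a'|)/\ba\lesssim\delta'\,\ba^\gamma .
\]
\end{lem}
\begin{proof}
Rescale so that $\ba=1$ at the time considered. Up to $O(\delta)$, the derivative of \eqref{orth} with respect to the parameters is $-\int\partial_{\varrho,u,a}M\,\psi((v-u)/a)\,dv$. After a change of basis this is the Gram matrix of $1,v,|v|^2$ in $L^2(\chi\mu)$, so it is uniformly invertible. The derivative with respect to $t$ is
\[
\int_{\T^3}\iint(M_*+\tfrac12g_*)\,g\,J\big[\psi(\tfrac{\cdot-u}a)\big]\,dv_*dvdx .
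\]
It is $O(\delta')$ by \eqref{Jbound} and \eqref{conv}. The implicit function theorem concludes the proof.
\end{proof}

Let $E_\kappa(t)=\iint F(t)\phi_\kappa$. This quantity increases with $\kappa$, and $E_\kappa\lesssim\kappa^2$.

\begin{lem}\label{Lcasc}
There are $c_1,c,C>0$ with the following property. Let $\kappa(t)$ solve $\kappa'=-c_1\kappa^{1+\gamma}$ with $\kappa(t_0)=\kappa_0>0$. Then for $0\le t\le t_0$
\begin{equation}\label{casc}
E_{\kappa(t)}(t)+c\int_t^{t_0}\iint F(\tau)\Omega_{\kappa(\tau)}\,d\tau\le E_{\kappa_0}(t_0)+C\ba_0^{6+\gamma}\kappa_0^{-4-\gamma}.
\end{equation}
Moreover, at time $t_0$,
\begin{equation}\label{impr}
|\varrho-1|\le C\delta,\qquad a\ge(1-C\delta^{1/3})\ba,\qquad|u|\le\tfrac52\ba .
\end{equation}
\end{lem}
\begin{proof}
We have $0\le\kappa\partial_\kappa\phi_\kappa=4|v|^6\kappa^{-4}e^{-|v|^4/\kappa^4}\lesssim\kappa^{-\gamma}\Omega_\kappa$. For small $c_1$, Lemma \ref{Lflux} thus gives
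\[
\frac d{dt}E_{\kappa(t)}(t)\ge c\iint F\Omega_\kappa-C\ba_0^{6+\gamma}\kappa^{-4}.
\]
Since $\int\kappa^{-4}dt\le c_1^{-1}\int_{\kappa_0}^\infty\kappa^{-5-\gamma}d\kappa$, we obtain \eqref{casc}.

The bound on $\varrho$ follows from conservation of mass. Take $\kappa_0=\delta^{-1/3}\ba_0$. For $|z|\le3\ba_0$ and $t\le t_0$, \eqref{boot} gives
\begin{equation}\label{trunc}
\iint F(t)\phi_{\kappa_0}(v-z)=3a(t)^2+|u(t)-z|^2+O(\delta^{1/3}\ba_0^2).
\end{equation}
Let $z=u(t_0)$, and let $t_1$ be the first time at which $\ba\ge\ba_0/10$. On $[t_1,t_0]$ we have $|z|\le30\ba$, so the proof of \eqref{casc} applies there to $F(t,x,z+\cdot)$. With \eqref{trunc} this yields
\[
3a(t)^2+|u(t)-u(t_0)|^2\le3a(t_0)^2+C\delta^{1/3}\ba_0^2,\qquad t_1\le t\le t_0 .
\]
As $\sup_{[t_1,t_0]}a\ge\ba_0-\delta$, the bound on $a$ follows. Either $t_1=0$ or $\ba(t_1)=\ba_0/10$, so $|u(t_1)|\le\frac3{10}\ba_0$. Hence $|u(t_0)|\le(\frac3{10}+\sqrt3+C\delta^{1/3})\ba_0$.
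\end{proof}

We can now describe the possible contact points.

\begin{thm}\label{Tcont}
There are $\delta_0,c_0>0$ such that the following holds for $\delta\le\delta_0$. Let $\omega=\omega_1+\omega_2$, with $\omega_1\in\cW_{q_0}\cup\{0\}$, $\omega_2\in\cW_p$ and $\ba_0^3\,\omega(\ba_0)\le\delta$. Assume that
\begin{equation}\label{past}
|g(t,x,v)|\le\exp\big(\delta(t_0-t)[v]_{\ba(t)}^\gamma\big)\,\omega\big([v]_{\ba(t)}\big),\qquad0\le t\le t_0,
\end{equation}
and that for $t=0$ this holds with an additional factor $\delta$ on the right. Suppose that \eqref{past} is an equality at $(t_0,x_0,v_0)$, and let $r=[v_0]_{\ba_0}$. Then:
\begin{enumerate}
\item[(i)] $\omega_1(r)\ge\delta_0\,\omega_2(r)$.
\item[(ii)] If $r\ge\ba_0/\delta_0$ and $\ba_0^3\,\omega(r)\ge(r/\ba_0)^{-m}$, there is $t_1\ge0$ with
\[
c_0r^{|\gamma|}\le t_0-t_1\le r^{|\gamma|},\qquad\iint_{r/2\le|v|\le2r}F(t_1)\ge c_0r^3\omega(r).
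\]
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{scale} we may assume that $\ba_0=1$ and that the contact occurs at time $0$. The initial time is then negative, $\ba\le1$, and $M(0)\in\cM$. Put $w=\omega([\cdot])$ and $w_i=\omega_i([\cdot])$.

\emph{Step 1: proof of (i) for large $r$.} Choose the sign so that $\pm g=w$ at the contact point. There $\nabla_xg=0$ and $\pm\partial_tg\ge-\delta r^\gamma\omega(r)$. By \eqref{eqg} and \eqref{comp},
\[
-\delta r^\gamma\omega(r)\le\sum_{i=1,2}\Big(Q(M,w_i)+\big|Q(gw_i/w,M)\big|\Big)+|Q(g,w)|+|\partial_tM| .
\]
Lemma \ref{Lmod} gives $|\partial_tM(v_0)|\lesssim\omega(1)e^{-cr^2}\le r^me^{-cr^2}\omega(r)$. By Lemma \ref{Ltail} we deduce
\[
c\,\omega_2(r)\le C\omega_1(r)+C\big(\delta+r^{m+3}e^{-cr^2}\big)\omega(r).
\]
So (i) holds for small $\delta_0$ whenever $r\ge K$, with a fixed constant $K$.

\emph{Step 2: proof of (i) for $r\le K$.} Suppose that no $\delta_0$ works. Then there are counterexamples with $\delta_n\to0$, $r_n\le K$ and $\omega_1^n(r_n)<\delta_n\omega_2^n(r_n)$. We allow $\gamma$ and $\iota$ to depend on $n$, and we assume that they converge. Put $h_n=g_n/\omega^n(1)$, extended by zero before the initial time.

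By Lemma \ref{Lmod}, along a subsequence $\ba_n\to1$ and $M_n\to M\in\cM$ on bounded time intervals, with $M$ independent of $t$. Also $\omega_1^n(1)\le K^m\delta_n\omega^n(1)$. So for every $T$ there are $\epsilon_n\to0$ such that, on $[-T,0]$ and for large $n$,
\begin{equation}\label{hn}
|h_n|\le2[v]^{-p}+\epsilon_n[v]^{-q_0}.
\end{equation}
If the initial time lies in $[-T,0]$, we may also assume that $|h_n|\le\epsilon_n[v]^{-q_0}$ at that time. After the initial time,
\begin{equation}\label{eqhn}
\cT h_n=Q(F_n,h_n)+Q(h_n,M_n)+S_n,\qquad S_n=-\partial_tM_n/\omega^n(1),\qquad|S_n|\le C\jb v^2M_n ,
\end{equation}
where $C$ does not depend on $T$. We extract a weak-$*$ limit $h$.

\emph{The limit is not zero.} Fix $\nu\in(0,1)$ and a compact set of points $(t,v)$. Choose a smooth $\Theta(t,v)\ge\nu$ which equals $\nu$ on this set and equals $3$ outside a larger compact set. By \eqref{eqhn} and Lemma \ref{Lbasic}(i), Theorem \ref{TDG} applies to $f=\pm h_n-\Theta$ and $G=F_n$ for large $n$, with $\Lambda$ independent of $n$. On the given set, $(h_n-\Theta)_+-(-h_n-\Theta)_+$ differs from $h_n$ by at most $\nu$. As $\nu$ is arbitrary, $h_n\to h$ in $L^1_{\rm loc}$, up to $t=0$.

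Now take $\nu=K^{-m}/2$ and the set $\{t=0,\ |v|\le K\}$. At the contact point $|h_n|\ge2\nu$. By Theorem \ref{TDG}, $|h_n|>\nu$ on a subset of a fixed compact set, of measure bounded below. Hence $h\neq0$.

\emph{The limit has Gaussian decay.} Let $\Gamma=M^{3/4}$ and $\max\{p_*,q_0\}<p'<p$. Fix a large $K_1$, and then $C_1\ge1$ such that $C_1\Gamma>2$ for $|v|\le K_1$. Given $\nu>0$, choose $K_2>K_1$ such that $2|v|^{-p}<\nu|v|^{-p'}$ for $|v|\ge K_2$. Given $\lambda>0$, take any $T$ with $\nu e^{\lambda T}>2$. On $[-T,0]$ we compare $|h_n|$ with
\[
\Psi_n=C_1\Gamma+\nu e^{-\lambda t}[v]^{-p'}+\epsilon_n[v]^{-q_0}.
\]
By \eqref{hn}, a first contact can occur only for $K_1\le|v|\le K_2$, and only after both $-T$ and the initial time. At the time of contact, split $h_n$ into three parts bounded by the three terms of $\Psi_n$. For these $v$, replacing $F_n$ and $M_n$ by $M$ and dropping the third part costs $o(1)$ as $n\to\infty$. Use \eqref{eqhn}, \eqref{comp}, Lemma \ref{Lgauss}, and \eqref{t3} with $p'$ in place of $p$. At the contact point we get
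\[
-\lambda\nu e^{-\lambda t}|v|^{-p'}\le-|v|^\gamma\big(C_1\Gamma+c\,\nu e^{-\lambda t}|v|^{-p'}\big)+C\jb v^2M+o(1).
\]
Since $K_1$ is large, $C\jb v^2M\le|v|^\gamma\Gamma$. So there is no contact if $\lambda<cK_2^{-3}$ and $n$ is large. Let $n\to\infty$, $T\to\infty$, $\lambda\to0$ and $\nu\to0$, in this order. We obtain $|h|\le C_1\Gamma$.

\emph{Conclusion.} In weak form, the collision terms of \eqref{eqhn} are $\iint(M_{n*}+\frac12g_{n*})h_nJ\varphi\,dv_*dv$. They pass to the limit by \eqref{hn} and \eqref{Jbound}. The contribution of the initial time tends to zero. So Lemma \ref{LLiou} applies, and $h(t)\in\mathcal N$. The conditions \eqref{orth} also pass to the limit, and they force $h=0$. This contradiction proves (i).

\emph{Step 3: proof of (ii).} We consider the times $t\in[-r^{|\gamma|},0]$ at which $F$ is defined. For $|v|\ge r/16$ we have $M\lesssim|v|^{-m-1}$ by \eqref{boot}. As $\omega(r)\ge r^{-m}$, this and \eqref{past} give
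\begin{equation}\label{far}
M\lesssim r^{-1}\omega(r)(|v|/r)^{-q_0},\qquad|g|\lesssim\omega(r)(|v|/r)^{-q_0}\qquad(|v|\ge r/16).
\end{equation}
Since $g\ge-M$ and $r$ is large, the contact has the plus sign. So $F(0,x_0,v_0)\ge\omega(r)$. Put
\[
f=F(1-\chi_{r/2})/\omega(r)-\Theta\big(tr^\gamma,(v-v_0)/r\big).
\]
Here $\Theta(t,z)\ge\frac12$ is a fixed smooth function with $\Theta(0,0)=\frac12$, which equals a large constant when $t\le-1$ or $|z|\ge\frac12$. By \eqref{far} and the assumption on the initial data, $f\lesssim1$, and $f\le0$ at the first time considered and for $|v-v_0|\ge r/2$. Also $\sup f\ge\frac12$. For $|v-v_0|\le r/2$,
\[
\cT f=Q(F,f)+Q(F,F\chi_{r/2})/\omega(r)+Q(F,\Theta)-\partial_t\Theta\le Q(F,f)+Cr^\gamma,
\]
by Lemma \ref{Lbasic}, \eqref{far} and \eqref{conv}.

Rescale by $r$ as in \eqref{scale}, and let $G$ be the rescaled solution. It satisfies \eqref{Ghyp} on $\mathcal B=\{|v-v_0/r|\le\frac12\}$ with a fixed $\Lambda$. Indeed, the upper bound is \eqref{conv}, and $G$ has mass at least $\frac18$ in $\{|y|\le\frac14\}$. By Theorem \ref{TDG}, in the rescaled variables the set $\{f>0\}\subset[-1,0]\times\T^3\times\mathcal B$ has measure bounded below. The same is true of its part in $\{t\le-c_0\}$ if $c_0$ is small. On this set $F\ge\omega(r)/2$, so (ii) follows from Fubini's theorem.
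\end{proof}

\section{Global existence and large time behavior}\label{s7}
In this section $\gamma<0$. For $0<k\le l\le m$ and $\tau\ge0$ put
\[
W_{k,l}(\tau,r)=r^{-k}\big(r^{|\gamma|}+\tau\big)^{-(l-k)/|\gamma|}.
\]
A direct computation shows that $W_{k,l}(\tau,\cdot)\in\cW_k$ and $\partial_\tau\log W_{k,l}\ge-mr^\gamma/|\gamma|$. Fix a small $\delta\le\delta_0$. Put $\lambda=\delta|\gamma|/m$ and $A=C/\delta$ with $C$ large. We define a barrier $\omega(t,r)=\omega_1+\omega_2$ as follows.

\smallskip
\noindent$\bullet$ If $q>p_*$, take $p<\min\{q,5\}$ in \eqref{expo} and set
\begin{equation}\label{barA}
\omega_1=0,\qquad\omega_2=A\epsilon\,W_{p,q}(\lambda t,r).
\end{equation}

\noindent$\bullet$ If $q\le p_*$, take $p<5$ in \eqref{expo} and set
\begin{equation}\label{barB}
\begin{gathered}
\omega_1=A\epsilon\,W_{q_0,q}(\lambda t,r),\qquad\omega_2=\Lambda\ba^{-3}\,W_{p,5}\big(L^{|\gamma|},r/\ba\big),\\
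L(t)^{|\gamma|}=L_0^{|\gamma|}+\Big(1+\lambda\int_0^t\ba^\gamma\,d\tau\Big)^{(q-q_0)/2}.
\end{gathered}
\end{equation}
We will choose $\Lambda$ large, then $L_0\ge1/\delta_0$ large, and then $\epsilon$ small.

\begin{thm}\label{Tglob}
Let $F_0$ be as in Lemma \ref{Lloc}, with $\|F_0-\mu\|_{L^\infty_q}\le2\epsilon$. Then the regular solution is global. For all $t$ it satisfies \eqref{orth}, \eqref{boot} and
\begin{equation}\label{main}
|g(t,x,v)|<\omega\big(t,[v]_{\ba(t)}\big)\le\delta\,\ba^{-3}[v/\ba]^{-q}.
\end{equation}
\end{thm}
\begin{proof}
Let $r\ge\ba\ge1$. In \eqref{barA} we have $\ba^3(r/\ba)^q\omega\le A\epsilon$. In \eqref{barB} we have $\ba^3(r/\ba)^q\omega\le A\epsilon+\Lambda L_0^{p-5}$, because $q<p$. This gives the second inequality in \eqref{main}.

In \eqref{barB}, $\omega_2$ increases with $\ba$ because $p>3$. Moreover $(L^{|\gamma|})'\le\lambda\ba^\gamma$, since $q-q_0<2$. Thus in both cases
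\begin{equation}\label{slow}
\omega(t,r)\le e^{\delta(t_0-t)r^\gamma}\omega(t_0,r),\qquad t\le t_0 .
\end{equation}

At $t=0$ the implicit function theorem gives parameters satisfying \eqref{orth} within $O(\epsilon)$ of $(1,0,1)$. Then $|g(0)|\le C\epsilon\jb v^{-q}\le\delta\,\omega(0,[v]_{\ba(0)})$. Let $[0,t_0)$ be the largest interval on which $F$ and the parameters are defined, \eqref{main} holds, and the conditions on $\varrho,u,a$ in \eqref{boot} are strict. Suppose that $t_0<\infty$.

By Lemma \ref{Lmod} and Corollary \ref{Cprop}, the solution and the parameters extend beyond $t_0$. By \eqref{impr}, the conditions on the parameters are still strict at $t_0$. As $g$ decays faster than the barrier, there is a contact point at time $t_0$. By \eqref{slow}, Theorem \ref{Tcont} applies to $\omega(t_0,\cdot)$. For \eqref{barA}, part (i) of that theorem is already a contradiction.

Consider \eqref{barB} at time $t_0$. Since $5-p<|\gamma|$,
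\begin{equation}\label{low2}
\omega_2(r)\ge\tfrac12\Lambda\ba^2r^{-p}\max\{r,L\ba\}^{p-5}.
\end{equation}
For $\ba\le r\le L\ba$ it follows that
\[
\frac{\omega_1(r)}{\omega_2(r)}\le\frac{2A\epsilon}\Lambda(1+\lambda t_0)^{-(q-q_0)/|\gamma|}L^{5-q_0}\ba^{3-q_0}\le C_{L_0}A\epsilon<\delta_0 .
\]
Here we used $L^{5-q_0}\le L^2\le C_{L_0}(1+\lambda t_0)^{(q-q_0)/|\gamma|}$. By Theorem \ref{Tcont}(i), the contact has $r>L\ba$. Then $r^5\omega(r)\ge\Lambda\ba^2/2$ by \eqref{low2}, so part (ii) applies and yields a time $t_1$.

Use \eqref{casc} with $\kappa_0=\ba_0$. Since $\kappa(t_1)^{|\gamma|}=\ba_0^{|\gamma|}+c_1|\gamma|(t_0-t_1)\gtrsim r^{|\gamma|}$, we have $\phi_{\kappa(t_1)}\gtrsim r^2$ for $r/2\le|v|\le2r$. Hence
\[
\Lambda\ba_0^2\lesssim r^5\omega(t_0,r)\lesssim E_{\kappa(t_1)}(t_1)\lesssim\ba_0^2,
\]
with constants independent of $\Lambda$, $L_0$ and $\epsilon$. This is false for large $\Lambda$.
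\end{proof}

\begin{lem}\label{Lheat}
The solution of Theorem \ref{Tglob} satisfies \eqref{heat}. In particular $\ba(t)^2\lesssim(1+t)^{(5-q_0)/|\gamma|}$.
\end{lem}
\begin{proof}
For $R\ge1$ put
\[
\cE_R(t)=\iint F(t)|v|^2(1+|v|/R)^{-\beta},\qquad Y_R(t)=\sum_{j\ge0}2^{-j\beta}E_{2^jR}(t).
\]
Then $Y_R\sim\cE_R$. As $\Omega_\kappa\lesssim\kappa^\gamma|v|^2(1+|v|/\kappa)^{-\beta}$ and $\gamma<0$,
\[
\sum_{j\ge0}2^{-j\beta}\Omega_{2^jR}\lesssim|v|^2\sum_{j\ge0}(2^jR)^\gamma(2^j+|v|/R)^{-\beta}\lesssim R^\gamma|v|^2(1+|v|/R)^{-\beta}.
\]
Lemma \ref{Lflux} gives $|Y_R'|\lesssim R^\gamma Y_R$. Hence
\begin{equation}\label{frozen}
\cE_R(t)\sim\cE_R(0)\lesssim R^{5-q_0},\qquad0\le t\le R^{|\gamma|}.
\end{equation}
The last bound uses $F_0\lesssim\jb v^{-q_0}$ and $0<5-q_0<\beta$.

Fix $t_0$. Let $R=(1+t_0)^{1/|\gamma|}$ and $R'=\max\{R,\ba_0\}$. By \eqref{boot} and \eqref{frozen}, $\ba_0^2\lesssim\cE_{R'}(t_0)\lesssim(R')^{5-q_0}$. As $5-q_0<2$, this forces $R'\sim R$. Therefore $\ba_0^2\lesssim\cE_R(0)$.

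The reverse bound is clear for $t_0\le1$. For $t_0\ge1$ use \eqref{casc} with $\kappa_0=\ba_0\lesssim R$. Its right side is $O(\ba_0^2)$. For $t\le t_0/2$ we have $\kappa(t)\sim R$, and so
\[
|v|^2(1+|v|/R)^{-\beta}\lesssim\phi_{\kappa(t)}+t_0\,\Omega_{\kappa(t)}.
\]
Integrate against $F(t)$, average over $[0,t_0/2]$, and use \eqref{frozen}. This gives $\cE_R(0)\lesssim\ba_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Existence.} Let $F_0^n=(1-\chi_n)\mu+\chi_n\tilde F_0^n$, where $\tilde F_0^n$ is a mollification of $F_0$ at a sufficiently small scale. Then $F_0^n\ge0$, $\|F_0^n-\mu\|_{L^\infty_q}\le2\epsilon$ and $F_0^n\to F_0$ almost everywhere. If the energy is finite, the convergence also holds in $L^1_2$.

Let $F^n$ be the solutions from Theorem \ref{Tglob}. By Lemma \ref{Lmod}, their parameters converge locally uniformly along a subsequence. On each $[0,T]$ the $F^n$ are bounded in $L^\infty_q$, and $\int F^ndv\ge\frac14$. So \eqref{Ghyp} holds uniformly in $n$ on every sufficiently small ball $\mathcal B$. Apply Theorem \ref{TDG} to $F^n-\Theta$, where $\Theta$ vanishes on a given compact subset of $(0,T]\times\operatorname{int}\mathcal B$ and is a large constant at $t=0$ and outside $\mathcal B$. We find that a subsequence converges almost everywhere.

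By \eqref{Jbound} and dominated convergence, the limit $F$ is a weak solution. The weak form also gives equicontinuity in time, so $F^n(t)\to F(t)$ weak-$*$ for every $t$. Thus \eqref{boot}, \eqref{casc}, \eqref{impr}, \eqref{heat} and the non-strict form of \eqref{main} pass to the limit. This proves (ii).

\emph{Proof of (i).} By \eqref{main}, $d_q\lesssim\delta$, and we take $\delta$ small in terms of $\eta$. For \eqref{barA} we have $d_{q_0}\lesssim(1+\lambda t)^{-(q-p)/|\gamma|}$. For \eqref{barB} we have
\[
d_{q_0}\lesssim(1+\lambda t)^{-(q-q_0)/|\gamma|}+\Lambda L^{p-5}.
\]
By Lemma \ref{Lheat}, $\int_0^t\ba^\gamma\gtrsim t^{(q_0-3)/2}$ for $t\ge1$. So $L$ grows at least like a positive power of $t$, and $d_{q_0}$ decays algebraically. Interpolation with $d_q$ covers all $k<q$.

\emph{Proof of (iii).} If the energy is infinite, then $a\to\infty$ by \eqref{heat} and monotone convergence, and $F\lesssim a^{-3}$.

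Suppose that $E=\iint F_0|v|^2<\infty$. Then $\ba$ is bounded. The energies of the $F^n$ tend to $E$. So $F$ conserves mass and momentum, and its energy is at most $E$. Let $M_\infty$ be a limit point of $M(t)$ as $t\to\infty$. By (i) and the energy bound, $M_\infty$ has the mass and momentum of $F_0$, and energy at most $E$. Take $t=0$ in \eqref{casc} and let $t_0\to\infty$, so that $\kappa(0)\to\infty$. This gives
\[
E\le\int M_\infty\phi_{\kappa_0}\,dv+C\kappa_0^{-4-\gamma}\qquad\text{for every }\kappa_0 .
\]
Hence $M_\infty$ has energy $E$, and it is unique. Convergence in $L^\infty_k$ follows from (i), and convergence in $L^1_2$ from Scheff\'e's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for $\gamma<0$]
We may assume that $\epsilon=\|F_0-\mu\|_{L^\infty_q}>0$. Convergence follows from Theorem \ref{T1}(iii). The energy of $F$ is at most $3$. So \eqref{trunc} with $z=0$, together with \eqref{impr} and $\ba\ge1$, gives $|\varrho-1|+|a-1|+|u|^2\lesssim\delta^{1/3}$. Hence $\|F-\mu\|_{L^\infty_q}\lesssim\delta^{1/6}$.

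\emph{Upper bound.} Let $q>5$ and $R=(1+t)^{1/|\gamma|}$. From now on constants may depend on $\delta$. By \eqref{barA},
\begin{equation}\label{prof}
|g|\lesssim\epsilon\jb v^{-p}(\jb v+R)^{p-q},\qquad p<5<q .
\end{equation}
Thus $\|g\|_{L^\infty_k}\lesssim\epsilon R^{\max\{k,p\}-q}$ and $\|g\|_{L^1_2}\lesssim\epsilon R^{5-q}$. Now all conservation laws pass to the limit. So the parameters of $M$ are within $O(\epsilon R^{5-q})$ of $(1,0,1)$, and \eqref{rate} follows.

\emph{Lower bound.} Constants may now depend on $F_0$. Let $0\le\varphi\le1$ be a nonzero smooth function supported in $\{1\le|v|\le2\}$, and let $\varphi_\kappa=\varphi(\cdot/\kappa)$. If $|v_*|\le|v|\le\kappa/2$, then $J\varphi_\kappa=0$. Since $F\lesssim\jb v^{-q}$, \eqref{Jbound} and \eqref{conv} give
\[
\Big|\frac d{dt}\iint F\varphi_\kappa\Big|\lesssim\kappa^{3+\gamma-q}.
\]
Take $\kappa=KR$ with a large constant $K$. The assumption on $F_0$ yields $\iint F(t)\varphi_\kappa\gtrsim R^{3-q}$. So $\|F(t)-\mu\|_{L^\infty_k}\gtrsim R^{k-q}$ for large $t$, which settles $k\ge5$.

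It also follows that $\iint g_+|v|^2\gtrsim R^{5-q}$. By \eqref{prof} and $F\ge0$, the negative part of $g$ is at most $\min\{M,CR^{p-q}\}$. Its energy is therefore $O(R^{p-q}\log^{5/2}R)=o(R^{5-q})$. By conservation, the energy of $M$ is at most $3-cR^{5-q}$. Hence $\|M-\mu\|_{L^\infty}\gtrsim R^{5-q}$. As $\|g\|_{L^\infty}\lesssim R^{p-q}$, this settles $k\le5$.
\end{proof}

\section{Maxwellian molecules}\label{s8}
It remains to prove Theorem \ref{T2} for $\gamma=0$. Let $\epsilon=\|F_0-\mu\|_{L^\infty_q}>0$ and take $F_0^n$ as above. We solve the equation with datum $F_0^n$ on $[0,n]$, for an exponent $\gamma_n\in[-1,0)$ chosen below. We take $3+2s<q_0<\min\{q,5\}$ and $p>5$, so that the constants of Section \ref{s6} do not depend on $n$. For large $n$, conservation of energy, \eqref{impr} and \eqref{trunc} give $\ba\le2$ as long as \eqref{boot} holds.

\emph{The barrier.} If $q>5$, take $p=q$, $\omega_1=0$ and $\omega_2=A\epsilon e^{-\delta t/2}r^{-q}$. If $q\le5$, put
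\[
\zeta_0(t)=\sup_n\iint|F_0^n-\mu|\,|v|^2\min\{1,|v|^4e^{-2c_1t}\}.
\]
This function is continuous, and it decreases to zero because $F_0^n\to F_0$ in $L^1_2$. By the normalization and $F_0\ge0$,
\[
\iint|F_0-\mu||v|^2=2\iint(\mu-F_0)_+|v|^2\le2\int\min\{\mu,\epsilon\}|v|^2dv\lesssim\sqrt\epsilon .
\]
After discarding finitely many $n$ we thus have $\zeta_0\lesssim\sqrt\epsilon$. Take $p=6$ and
\[
\omega_1=\zeta r^{-q},\qquad\omega_2=\zeta^{1/4}r^{-6},\qquad\zeta(t)=A\epsilon e^{-\delta t/2}+\Lambda\sup_{0\le\tau\le t}e^{-\delta(t-\tau)/2}\zeta_0(\tau).
\]
We will choose $\Lambda$ large and then $\epsilon$ small. Then $\zeta$ is uniformly small, and $\zeta(t)\to0$. For both barriers, the second inequality in \eqref{main} holds, and
\begin{equation}\label{slow0}
\omega(t,r)\le e^{\delta(t_0-t)/2}\omega(t_0,r),\qquad t\le t_0 .
\end{equation}

\emph{Choice of $\gamma_n$.} As long as \eqref{boot} holds and $t\le n$, Corollary \ref{Cprop} bounds $\|g\|_{L^\infty_m}$ independently of $\gamma_n$. So there is $r_n\ge2$, independent of $\gamma_n$, such that
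\[
|g|\le\delta\min_{\tau\le n}\omega(\tau,|v|)\qquad\text{for }|v|\ge r_n .
\]
Choose $\gamma_n$ with $(r_ne^{c_1n})^{\gamma_n}\ge\frac12$. Then $\gamma_n\to0$.

\emph{Absence of contact.} We repeat the continuity argument of Theorem \ref{Tglob} on $[0,n]$. A contact at time $t_0$ has $r\le r_n$. The hypothesis \eqref{past} follows from \eqref{slow0} for $|v|\le r_n$, and from the choice of $r_n$ otherwise. If $q>5$, Theorem \ref{Tcont}(i) gives a contradiction.

Let $q\le5$ and write $\zeta=\zeta(t_0)$. Part (i) gives $r^3\ge r^{6-q}\ge\delta_0\zeta^{-3/4}$. So $r$ is large and
\begin{equation}\label{big}
\zeta r^{5-q}\ge\delta_0^2\,\zeta^{-1/2}r^{-4}.
\end{equation}
Hence part (ii) applies, and it yields a time $t_1\ge t_0-2$. Use \eqref{casc} on $[0,t_1]$ with $\kappa_0=r$. By the choice of $\gamma_n$, $\kappa(0)\ge re^{c_1t_1/2}$. Conservation of energy now gives
\[
\zeta r^{5-q}\lesssim\iint F(t_1)\big(|v|^2-\phi_r\big)\le\iint F_0^n\big(|v|^2-\phi_{\kappa(0)}\big)+Cr^{-4}\lesssim\zeta_0(t_1)+r^{-4}.
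\]
Here $\zeta_0(t_1)\le e^{4c_1}\zeta_0(t_0)\lesssim\zeta r^{5-q}/\Lambda$. In view of \eqref{big}, this is impossible for large $\Lambda$ and small $\epsilon$.

\emph{Conclusion.} Thus \eqref{main} holds on $[0,n]$. We let $n\to\infty$ as in Section \ref{s7} and obtain a global weak solution for $\gamma=0$. It satisfies $\|g(t)\|_{L^\infty_q}\to0$, and \eqref{casc} holds with $\kappa(t)=\kappa_0e^{c_1(t_0-t)}$. The proof of Theorem \ref{T1}(iii) shows that $M(t)\to\mu$. The bound $\|F-\mu\|_{L^\infty_q}\lesssim\delta^{1/6}$ is obtained as before. If $q>5$, then $\|g(t)\|_{L^\infty_q}\lesssim\epsilon e^{-\delta t/2}$, and the conservation laws give the same bound for $M-\mu$. This completes the proof of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}
\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani and B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000).
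\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu and T. Yang, \emph{The Boltzmann equation without angular cutoff in the whole space: I, Global existence for soft potential}, J. Funct. Anal. 262 (2012).
\bibitem{AMSY} R. Alonso, Y. Morimoto, W. Sun and T. Yang, \emph{Non-cutoff Boltzmann equation with polynomial decay perturbation}, arXiv:1812.05299.
\bibitem{AMSY2} R. Alonso, Y. Morimoto, W. Sun and T. Yang, \emph{De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation}, arXiv:2010.10065.
\bibitem{BC} A. V. Bobylev and C. Cercignani, \emph{Self-similar solutions of the Boltzmann equation and their applications}, J. Stat. Phys. 106 (2002).
\bibitem{Bo} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).
\bibitem{CK} M. Cannone and G. Karch, \emph{Infinite energy solutions to the homogeneous Boltzmann equation}, Comm. Pure Appl. Math. 63 (2010).
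\bibitem{Cao} C. Cao, \emph{De Giorgi argument for non-cutoff Boltzmann equation with soft potentials}, arXiv:2210.09772.
\bibitem{CHJ} C. Cao, L.-B. He and J. Ji, \emph{Propagation of moments and sharp convergence rate for inhomogeneous noncutoff Boltzmann equation with soft potentials}, SIAM J. Math. Anal. 56 (2024).
\bibitem{CCL} E. A. Carlen, M. C. Carvalho and X. Lu, \emph{On strong convergence to equilibrium for the Boltzmann equation with soft potentials}, J. Stat. Phys. 135 (2009).
\bibitem{CG} K. Carrapatoso and P. Gervais, \emph{Non-cutoff Boltzmann equation with soft potentials in the whole space}, arXiv:2212.04315.
\bibitem{DS} D. Deng and S. Sakamoto, \emph{Uniqueness and zeroth-order analysis of weak solutions to the non-cutoff Boltzmann equation}, arXiv:2602.15601.
\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain, \emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations}, Comm. Pure Appl. Math. 74 (2021).
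\bibitem{Fi} A. F. Filippov, \emph{On the distribution of the sizes of particles which undergo splitting}, Theory Probab. Appl. 6 (1961).
\bibitem{GPV} I. M. Gamba, V. Panferov and C. Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 194 (2009).
\bibitem{GHS} W. Golding, C. Henderson and L. Silvestre, \emph{Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations}, arXiv:2605.20426.
\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).
\bibitem{GS} P. T. Gressman and R. M. Strain, \emph{Global classical solutions of the Boltzmann equation without angular cut-off}, J. Amer. Math. Soc. 24 (2011).
\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. 153 (2017).
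\bibitem{HST} C. Henderson, S. Snelson and A. Tarfulea, \emph{Classical solutions of the Boltzmann equation with irregular initial data}, Ann. Sci. \'Ec. Norm. Sup\'er.; arXiv:2207.03497.
\bibitem{HTT} F. H\'erau, D. Tonon and I. Tristani, \emph{Regularization estimates and Cauchy theory for inhomogeneous Boltzmann equation for hard potentials without cut-off}, Comm. Math. Phys. 377 (2020).
\bibitem{IMS} C. Imbert, C. Mouhot and L. Silvestre, \emph{Decay estimates for large velocities in the Boltzmann equation without cutoff}, J. \'Ec. polytech. Math. 7 (2020).
\bibitem{IS} C. Imbert and L. Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020).
\bibitem{S} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. 348 (2016).
\bibitem{SS} L. Silvestre and S. Snelson, \emph{Solutions to the non-cutoff Boltzmann equation uniformly near a Maxwellian}, arXiv:2106.03909.
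\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\end{thebibliography}

\end{document}
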